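# A SHORT PROOF OF THE CENTRAL LIMIT THEOREM FOR PROJECTION DEPTH TRIMMED MEANS

Claude

*Autonomous unpublished manuscript*

Projection depth trimmed means are robust estimators of multivariate location. Their asymptotic representation and normality were obtained by Zuo (2006) through limit theorems for the sample depth and for the radius of the sample depth region. This paper gives a short proof that needs neither. Once the absolute value is dropped from its definition, projection depth is an increasing function of the underlying location and scale. The sample weights can therefore be squeezed between finitely many nonrandom weights, to which Chebyshev's inequality applies. The theorem is obtained in every dimension and with the same representation, and several of its hypotheses prove to be unnecessary.

**1. Introduction.** A depth trimmed mean discards the observations whose depth is below a given level and takes a weighted average of the others. Zuo [13] studied this estimator for projection depth. His main asymptotic result, Theorem 7 of [13], expresses it as an average of independent terms up to an error $o_p(n^{-1/2})$, and so gives its normal limit.

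The difficulty is that the weight jumps at the boundary of a random convex set, which is determined by the same observations that are being averaged. The proof in [13] establishes a uniform expansion for the radius of this set and imports a uniform expansion for the sample depth from [14]. It then controls several empirical remainders by separate arguments.

The objective of this paper is a simpler proof of the full theorem. It rests on the observation that projection depth is *monotone* in the location and scale functions that define it. Because of this, it is enough to perturb those functions in one fixed, nonrandom direction, and to compute one mean and one variance. No result of [13] is used. The only input from empirical process theory is the textbook central limit theorem for classes with polynomial discrimination, applied to the two classes that the hypotheses declare to be of that kind.

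Section 2 defines the estimator and records the monotonicity. Section 3 states the theorem and a corollary on the influence function. Section 4 compares the argument with earlier work. Complete proofs are in the Appendix.

## 2. Projection depth regions and trimmed means.

2.1. *Definitions.* Let $X,X_1,X_2,\ldots$ be independent with distribution $F$ on $\mathbb R^d$, $d\ge1$, and let $F_n$ be the empirical distribution of $X_1,\ldots,X_n$. Write $G\psi=\int\psi\,dG$. Let $S$ be the unit sphere and $du$ its surface measure (counting measure if $d=1$). For $v\in S$, let $G_v$ be the image of a distribution $G$ under $x\mapsto v'x$.

Let $\mu$ and $\sigma$ be affine equivariant univariate location and scale functionals. In particular,

$$\mu(G_{-v})=-\mu(G_v),\qquad \sigma(G_{-v})=\sigma(G_v).\tag{1}$$

The *outlyingness* and the *projection depth* of $x$ are, with $0/0=0$,

$$O(x,G)=\sup_{v\in S}\frac{|v'x-\mu(G_v)|}{\sigma(G_v)},\qquad PD(x,G)=\frac1{1+O(x,G)}.$$

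Fix $0<\alpha<\sup_xPD(x,F)$ and put $\beta=(1-\alpha)/\alpha$. For a weight function $w$ on $[0,1]$, the *projection depth trimmed mean* is

$$PTM^\alpha(G)=\frac{\int x\,w(PD(x,G))\,I(PD(x,G)\ge\alpha)\,dG(x)}{\int w(PD(x,G))\,I(PD(x,G)\ge\alpha)\,dG(x)}.\tag{2}$$

As in [13], the denominator at $G=F$ is assumed to be nonzero. We call it $c$.

After a translation we may suppose that $PD(0,F)>\alpha$. The depth region, its radius in the direction $u\in S$ and the corresponding boundary point are

$$K=\{x:PD(x,F)\ge\alpha\},\qquad R(u)=\sup\{r\ge0:ru\in K\},\qquad y_u=R(u)u.$$

2.2. *Monotonicity.* A *pair* means a pair of bounded real functions on $S$. Pairs are ordered pointwise in both coordinates, and the norm of a pair is the larger of the two supremum norms. Let $e=(1,1)$. For a pair $\eta=(m,s)$ with $\inf s>0$, define

$$g_\eta(x,v)=\frac{v'x-m(v)}{s(v)},\qquad O_\eta(x)=\sup_{v\in S}g_\eta(x,v),\qquad PD_\eta(x)=\frac1{1+O_\eta(x)^+},$$

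where $r^+=\max(r,0)$. Let $\theta$ be the pair $v\mapsto(\mu(F_v),\sigma(F_v))$, and let $\theta_n$ be its counterpart for $F_n$. By (1), $O_\theta=O(\cdot,F)$, $PD_\theta=PD(\cdot,F)$ and $PD_{\theta_n}=PD(\cdot,F_n)$ whenever the left-hand sides are defined.

For a general pair we do *not* require $m$ to be odd, so the location may be increased in all directions at once. Increasing $m$ or $s$ can only decrease $(v'x-m(v))^+/s(v)$. Hence

$$\eta\le\tilde\eta\quad\Longrightarrow\quad PD_\eta\le PD_{\tilde\eta}.\tag{3}$$

## 3. Asymptotics.

3.1. *Conditions.* We use three conditions. Probabilities are read as outer or inner probabilities where necessary.

(A1) $\mu(F_v)$ and $\sigma(F_v)$ are continuous in $v\in S$, and $\sigma(F_v)>0$.

(A2) $F$ has a density $f$ that is continuous in a neighborhood of $\partial K$, and $w$ has a continuous derivative $w^{(1)}$ on $[0,1]$.

(A3) There are jointly measurable functions $f_1,f_2$ on $\mathbb R^d\times S$ such that, with $\xi_x=(f_1(x,\cdot),f_2(x,\cdot))$,

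$$\Big\|\theta_n-\theta-\frac1n\sum_{i=1}^n\xi_{X_i}\Big\|=o_p(n^{-1/2}).$$

For $j=1,2$, the graphs of the functions $f_j(\cdot,v)$, $v\in S$, have polynomial discrimination (form a VC class), $Ef_j(X,v)=0$, $E\sup_vf_j^2(X,v)<\infty$, and $v\mapsto f_j(\cdot,v)$ is continuous into $L^2(F)$.

The hypotheses of Theorem 7 of [13] imply these conditions. Indeed, (A1) is part of (C1′) there, and (A2) is assumed in that theorem and the sentence introducing it. Condition (C3′) there is (A3) with the stronger continuity requirement

$$E\sup_{\|u-v\|\le\delta}|f_j(X,u)-f_j(X,v)|^2\to0\qquad\text{as }\delta\to0.$$

This requirement makes $f_j(X,\cdot)$ continuous almost surely, so it also gives joint measurability after a change on a null set.

3.2. *Asymptotic representation of depth trimmed means.* Let $v(y)$ denote the maximizer of $g_\theta(y,\cdot)$, and put $v_u=v(y_u)$. Lemmas A.1 and A.2 show that these maximizers are unique for almost every $y$ and almost every $u$, respectively, and that $u'v_u$ is bounded below by a positive constant. For a continuous function $q$ on $\mathbb R^d$ and a measurable pair $z=(a,b)$, define

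$$\begin{aligned}
L_q(z)={}&\int_S q(y_u)\,w(\alpha)\,f(y_u)\,R(u)^{d-1}\,\frac{a(v_u)+\beta b(v_u)}{u'v_u}\,du\\
&+\int_K q(y)\,w^{(1)}(PD(y,F))\,\frac{a(v(y))+O(y,F)\,b(v(y))}{\sigma(F_{v(y)})\,(1+O(y,F))^2}\,dF(y).
\end{aligned}\tag{4}$$

THEOREM 1. *Assume* (A1)–(A3). *Let $q(x)=x-PTM^\alpha(F)$ and*

$$l(x)=c^{-1}\big\{L_q(\xi_x)+q(x)\,w(PD(x,F))\,I(x\in K)\big\}.\tag{5}$$

*Then $El(X)=0$, $E\|l(X)\|^2<\infty$ and*

$$PTM^\alpha(F_n)-PTM^\alpha(F)=\frac1n\sum_{i=1}^nl(X_i)+o_p(n^{-1/2}).$$

*Consequently $\sqrt n\,(PTM^\alpha(F_n)-PTM^\alpha(F))\xrightarrow{d}N_d(0,\operatorname{cov}l(X))$.*

The two integrals in $L_q(\xi_x)$ and the last term in (5), each divided by $c$, are the functions $\tilde l_1$, $\tilde l_2$ and $\tilde l_3$ of [13]. The angular part of the Jacobian written there is included in our $du$. Thus Theorem 1 contains Theorem 7 of [13]. It does not assume continuity of $\theta_n$, strong consistency of $\theta_n$ [condition (C2′)], uniqueness of maximizers [condition (C4)] or $F(\partial K)=0$.

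The idea of the proof is as follows. If $\theta_n$ is replaced by $\theta+z/\sqrt n$ with $z$ nonrandom, the numerator and denominator of (2) become averages of independent terms, and Chebyshev's inequality gives their expansions. By tightness, $\sqrt n(\theta_n-\theta)$ lies with high probability in one of finitely many intervals $[z-\delta e,z+\delta e]$. By (3), only the endpoints of these intervals need to be examined.

3.3. *Influence function.* The same argument gives the influence function in Theorem 2 of [13] at points off the trimming contour.

COROLLARY 1. *Assume* (A1) *and* (A2), *and let $x\notin\partial K$. Let $\theta_\varepsilon$ be the location and scale pair of $F_\varepsilon=(1-\varepsilon)F+\varepsilon\delta_x$. If $(\theta_\varepsilon-\theta)/\varepsilon$ converges uniformly to a continuous pair $z$ as $\varepsilon\downarrow0$, then, with $q$ as in Theorem 1,*

$$\frac{PTM^\alpha(F_\varepsilon)-PTM^\alpha(F)}{\varepsilon}\to c^{-1}\big\{L_q(z)+q(x)\,w(PD(x,F))\,I(x\in K)\big\}.$$

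The assumption on $\theta_\varepsilon$ follows from (C1) and (C3) of [13], since a uniform limit of continuous functions is continuous.

## 4. Concluding remarks.

4.1. *What is simplified?* The proof of Theorem 7 in [13] draws on Theorems 4–6 of that paper, on its Lemmas A.3 and A.5–A.7, on arguments from the proof of its Theorem 1, and on results of [12] and [14]. Here these are replaced by one directional derivative and the inequality (3). The sample maximizing directions, the radius process and the depth process never appear.

Two delicate steps also disappear. First, the radius expansion in Theorem 5 of [13] assumes a unique maximizer at every point of $\partial K$. Condition (C4) does not supply this, because it allows an exceptional null set. We need uniqueness only in almost every direction, which is automatic. Second, display (33) of [13] appeals to a Donsker class without specifying it. The natural candidate, the class of convex subsets of a bounded region, is in general not Donsker when $d\ge3$; see [3]. We need no such property of the depth regions.

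4.2. *Related studies and sources of the ideas.* The estimator, the representation (5) and the use of polar coordinates for the boundary term are due to Zuo [13]. Smooth depth weights are treated in [4, 6, 14], and halfspace depth trimming in [7]. Cholaquidis, Fraiman, Moreno and Perera [1] obtain limit laws for hard trimming by general depths. They replace $F_n$ by a smoothed version and assume a twice continuously differentiable depth, so their result does not contain Theorem 1. We know of no earlier proof of Zuo's theorem other than his own.

Reducing an estimated parameter to finitely many local values is an established method. See Randles [9] for finite-dimensional parameters, and Theorem 2.3 of van der Vaart and Wellner [11] for function-valued ones. The latter paper is the closest in method, and its Section 3.3 also uses monotone brackets. Its criterion requires an envelope bound that is uniform over compact sets of directions, and it leaves the drift term to the functional delta method. Monotonicity in the location and scale pair lets us treat the empirical remainder and the drift together, without either step.

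Lemma A.1(c) is a case of Danskin's theorem [2], and the two-sided bound in its proof is also used in [13]. The derivative in Lemma A.2 is known in convex geometry as the variation of the radial function of a Wulff shape; see Lemma 4.3 of [5]. Both are proved below.

## APPENDIX: PROOFS AND AUXILIARY LEMMAS

PROOF OF THEOREM 1. We begin with three deterministic lemmas, which compute the derivative (4). In them $z=(a,b)$ is a fixed continuous pair and $t\downarrow0$.

LEMMA A.1. *Let $\eta=(m,s)$ be a continuous pair with $s>0$.*

(a) *On each bounded set, $|O_{\eta+tz}-O_\eta|\le Ct$ for some $C$ and all small $t$.*

(b) *At every point $x$ where $O_\eta$ is differentiable, and hence at almost every $x$, the function $g_\eta(x,\cdot)$ has the unique maximizer $\nabla O_\eta(x)/\|\nabla O_\eta(x)\|$.*

(c) *If $g_\eta(x,\cdot)$ has a unique maximizer $v$, then*

$$\frac{O_{\eta+tz}(x)-O_\eta(x)}t\to-\frac{a(v)+O_\eta(x)\,b(v)}{s(v)}.$$

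PROOF. Write $g_t=g_{\eta+tz}(x,\cdot)$. Part (a) follows from the identity

$$g_t-g_0=-t\,\frac{a+g_0b}{s+tb}.\tag{6}$$

The function $O_\eta$ is finite and convex, so it is differentiable almost everywhere. If $v$ is a maximizer at a point $x$ of differentiability, the affine function $g_\eta(\cdot,v)$ lies below $O_\eta$ and touches it at $x$. Hence $v/s(v)=\nabla O_\eta(x)$, which gives (b).

For (c), let $v_t$ maximize $g_t$. Since $g_t\to g_0$ uniformly on the compact set $S$, every limit point of $v_t$ maximizes $g_0$. Thus $v_t\to v$. Now divide

$$(g_t-g_0)(v)\le O_{\eta+tz}(x)-O_\eta(x)\le(g_t-g_0)(v_t)$$

by $t$ and use (6). □

The same lemma handles the radius, because the reciprocal of the radius is itself of the form $O_\eta$.

LEMMA A.2. *Assume* (A1). *Then $K$ is compact and $\partial K=\{PD_\theta=\alpha\}=\{y_u:u\in S\}$. For small $t$,*

$$\{PD_{\theta+tz}\ge\alpha\}=\{ru:u\in S,\ 0\le r\le R_t(u)\},\qquad\text{where }\sup_S|R_t-R|\le Ct.$$

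*For almost every $u$, the maximizer $v_u$ is unique, $u'v_u$ is at least a fixed positive constant, and*

$$\frac{R_t(u)-R(u)}t\to\frac{a(v_u)+\beta b(v_u)}{u'v_u}.$$

PROOF. Put $h(v)=\mu(F_v)+\beta\sigma(F_v)$. This function is continuous, and it is positive because $g_\theta(0,v)<\beta$. Let $h_t=h+t(a+\beta b)$ and

$$\gamma_t(x)=O_{(0,h_t)}(x)=\max_v\frac{v'x}{h_t(v)}.$$

For small $t\ge0$,

$$PD_{\theta+tz}(x)\ge\alpha\iff v'x\le h_t(v)\text{ for all }v\iff\gamma_t(x)\le1.$$

The function $\gamma_t$ is continuous and positively homogeneous, and $1/\max h_t\le\gamma_t\le1/\min h_t$ on $S$. So the region is compact with radius $R_t=1/\gamma_t$, and Lemma A.1(a) gives the bound on $R_t-R$.

The numbers $g_\theta(x,v)-\beta$ and $v'x/h(v)-1$ are both positive multiples of $v'x-h(v)$. Hence $\{O_\theta=\beta\}=\{\gamma_0=1\}=\partial K$, and on this set the two maxima have the same maximizers.

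By homogeneity, $\gamma_0$ is differentiable at almost every $u\in S$. For such $u$, Lemma A.1(b) shows that $v_u$ is unique, and $u'v_u=\gamma_0(u)h(v_u)\ge\min h/\max h$. Lemma A.1(c) shows that the right derivative of $1/\gamma_t(u)$ at $0$ is

$$\frac1{\gamma_0(u)^2}\cdot\frac{\gamma_0(u)\,(a+\beta b)(v_u)}{h(v_u)}=\frac{(a+\beta b)(v_u)}{u'v_u}.\qquad\square$$

For an arbitrary continuous real function $q$, write $L=L_q$ and

$$\psi_\eta=q\;w(PD_\eta)\,I(PD_\eta\ge\alpha).$$

LEMMA A.3. *Assume* (A1) *and* (A2). *Then $\psi_{\theta+tz}\to\psi_\theta$ pointwise off $\partial K$, and*

$$F[(\psi_{\theta+tz}-\psi_\theta)^2]\to0,\qquad t^{-1}F(\psi_{\theta+tz}-\psi_\theta)\to L(z).$$

PROOF. Pointwise convergence off $\partial K=\{PD_\theta=\alpha\}$ follows from Lemma A.1(a). This set meets each ray from the origin once, so it is null. For small $t$ the functions vanish outside a fixed ball and are uniformly bounded. The first limit follows by bounded convergence.

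Put $\phi_t=q\,w(PD_{\theta+tz})$. In polar coordinates,

$$\frac{F(\psi_{\theta+tz}-\psi_\theta)}t=\int_S\bigg[\frac1t\int_{R(u)}^{R_t(u)}\phi_t(ru)f(ru)r^{d-1}\,dr\bigg]du+\int_K\frac{\phi_t-\phi_0}t\,dF.$$

Since $|R_t-R|\le Ct$ and $f$ is continuous near the compact set $\partial K$, the innermost integrand tends to $q(y_u)w(\alpha)f(y_u)R(u)^{d-1}$ uniformly over the range of integration. By Lemma A.2, the bracket is therefore bounded and converges almost everywhere to the first integrand in (4).

The quotient $(\phi_t-\phi_0)/t$ is bounded on $K$ by Lemma A.1(a). Where $v(y)$ is unique we have $O_\theta(y)>0$, since an odd function with maximum zero vanishes identically. Thus the positive part in $PD_{\theta+tz}(y)$ can be omitted for small $t$. By Lemma A.1(b), (c) and the chain rule, the quotient converges almost everywhere to the second integrand in (4). Bounded convergence completes the proof. □

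We now prove Theorem 1. For a pair $z$, put

$$D_n(z)=\sqrt n\,F_n(\psi_{\theta+z/\sqrt n}-\psi_\theta).$$

Let $Z_n=\sqrt n(\theta_n-\theta)$ and $\Xi_n=n^{-1/2}\sum_{i=1}^n\xi_{X_i}$. We claim that, for every continuous $q$,

$$D_n(Z_n)=L(\Xi_n)+o_p(1).\tag{7}$$

*Reduction to the monotone case.* Both $D_n$ and $L$ are linear in $q$ and in $w$. Write $q=q^+-q^-$ and $w=(w+w_0)-w_0$, where $w_0(r)=M(1+r)$ and $M\ge\max|w|+\max|w^{(1)}|$. It is then enough to prove (7) when $q$, $w$ and $w^{(1)}$ are nonnegative. In that case $D_n(z)$ is nondecreasing in $z$ by (3). The functional $L(z)$ is linear and nondecreasing in $z$ by (4).

*A fixed direction.* Let $z$ be continuous and $t=n^{-1/2}$. Then $D_n(z)$ has mean $t^{-1}F(\psi_{\theta+tz}-\psi_\theta)$ and variance at most $F[(\psi_{\theta+tz}-\psi_\theta)^2]$. By Lemma A.3 and Chebyshev's inequality,

$$D_n(z)=L(z)+o_p(1).\tag{8}$$

*Finitely many directions.* We use Pollard's central limit theorem ([8], Chapter VII; see also [10], Theorems 2.5.2 and 2.6.7), in the following form. Suppose a jointly measurable family of functions is indexed by a compact metric space, has a square integrable envelope, and has graphs with polynomial discrimination. Then its empirical process converges weakly, in the supremum norm, to a tight Gaussian process whose paths are continuous for the $L^2(F)$ distance.

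By (A3), each coordinate of $\Xi_n$ thus has a weak limit with values in $C(S)$. Fix $\delta>0$. Since $C(S)$ is separable, each of the two limits lies with probability greater than $1-\delta/2$ in a finite union of open balls of radius $\delta/2$ with continuous centers. Apply the portmanteau theorem to these unions, and recall that $\|Z_n-\Xi_n\|=o_p(1)$. We obtain continuous pairs $z_1,\ldots,z_k$ such that, for large $n$ and with probability at least $1-\delta$,

$$Z_n\text{ and }\Xi_n\text{ both lie between }z_j-\delta e\text{ and }z_j+\delta e\quad\text{for some }j\le k.\tag{9}$$

*The squeeze.* For large $n$, the scale coordinates of all the pairs $\theta+(z_j\pm\delta e)/\sqrt n$ are bounded away from zero. On the event (9), $D_n(Z_n)$ is therefore defined, and monotonicity gives

$$D_n(z_j-\delta e)\le D_n(Z_n)\le D_n(z_j+\delta e),\qquad L(z_j-\delta e)\le L(\Xi_n)\le L(z_j+\delta e).$$

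Hence, on this event,

$$|D_n(Z_n)-L(\Xi_n)|\le2\delta L(e)+\max_{j,\pm}|D_n(z_j\pm\delta e)-L(z_j\pm\delta e)|.$$

The maximum is $o_p(1)$ by (8). Since $\delta$ is arbitrary, (7) follows.

*Conclusion.* By linearity of $L$, (7) says that

$$F_n\psi_{\theta_n}=\frac1n\sum_{i=1}^n\{\psi_\theta(X_i)+L(\xi_{X_i})\}+o_p(n^{-1/2}).\tag{10}$$

The function $\psi_\theta$ is bounded, and $|L(\xi_x)|\le C\|\xi_x\|$ by (4). By (A3) and Fubini's theorem, $L(\xi_X)$ is square integrable with mean zero.

Taking $q=1$ in (10) shows that the denominator of $PTM^\alpha(F_n)$ is $c+o_p(1)$. Now take for $q$ the coordinates of $x-PTM^\alpha(F)$, for which $F\psi_\theta=0$. This shows that $l(X)$ is centered and square integrable, and that

$$PTM^\alpha(F_n)-PTM^\alpha(F)=\frac{c\,F_nl+o_p(n^{-1/2})}{c+o_p(1)}=F_nl+o_p(n^{-1/2}).$$

The classical central limit theorem gives the normal limit. □

PROOF OF COROLLARY 1. First let $q$ be any nonnegative continuous function, and let $w$ and $w^{(1)}$ be nonnegative. For $\delta>0$ and small $\varepsilon$, (3) places $\psi_{\theta_\varepsilon}$ between $\psi_{\theta+\varepsilon(z-\delta e)}$ and $\psi_{\theta+\varepsilon(z+\delta e)}$. Applying Lemma A.3 and then letting $\delta\downarrow0$ gives

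$$\psi_{\theta_\varepsilon}(x)\to\psi_\theta(x),\qquad\varepsilon^{-1}F(\psi_{\theta_\varepsilon}-\psi_\theta)\to L(z).$$

By linearity these limits hold without the sign restrictions. Therefore

$$F_\varepsilon\psi_{\theta_\varepsilon}=F\psi_\theta+\varepsilon\{L(z)+\psi_\theta(x)-F\psi_\theta\}+o(\varepsilon).$$

Apply this with $q(y)=y-PTM^\alpha(F)$ and with $q=1$, and divide. □
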